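\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PU}{\mathcal{P}_U}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fhat}{\widehat{F}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\MM}{\textsf{MM}}
\newcommand{\MP}{\textsf{MP}}

\title{Limit shapes via bijections: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The transfer theorems of DeSalvo and Pak give the limit shape of a class of
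integer partitions which is in a stable linear bijection with partitions into
values of a polynomial. We give a short self-contained proof, with no local
limit theorem, asymptotic enumeration or contraction principle. One argument
covers bounded and unbounded multiplicities and both types of bijection. It
also shows that the image of every linear bijection is concentrated, whether or
not the bijection is stable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}
In many classes of integer partitions, almost all large Young diagrams look
alike after rescaling. Their common outline is the \emph{limit shape} of the
class. It is easy to predict when each part size is restricted separately,
since the multiplicities then behave like independent random variables. When
the restrictions tie the parts to each other, one can look for a bijection with
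a class of the first kind and try to carry the shape across.

DeSalvo and Pak~\cite{DP} did this for bijections which are linear in the
multiplicities. Their main results are the first and second \emph{transfer
theorems} \cite[Th.~4.1, 4.2]{DP}. Here we prove both from first principles.

\subsection{Brief history}
Fristedt~\cite{Fri} studied uniform partitions as independent multiplicities
conditioned on the total size. This model underlies the limit shape theorems of
Vershik~\cite{Ver}, of Dembo, Vershik and Zeitouni~\cite{DVZ}, and of
Yakubovich~\cite{Yak}. Petrov~\cite{Pet} gave elementary approaches to limit
shapes for multiplicative measures. The action of bijections on limit shapes
was formalized by Pak~\cite{Pak}.

The proof in~\cite{DP} imports three results. These are a deviation bound for
the diagram in the independent model, the contraction principle to move this
bound through the bijection, and a consequence of the local limit theorem to
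pay for the conditioning. We use none of them.

\subsection{Limit shapes}
Here is a typical consequence of the transfer theorems. A partition $\mu$,
padded with zeros, is \emph{convex} if $\mu_1-\mu_2\ge\mu_2-\mu_3\ge\cdots$.

\begin{cor}[\cite{DP}, see Section~\ref{s:diff}]\label{c:convex}
Let $\mu$ be a uniform convex partition of~$n$. For every $t>0$,
\[
\frac{\mu_{\lceil t n^{1/3}\rceil}}{n^{2/3}}\ \longrightarrow\
\int_t^\infty\frac{y-t}{e^{cy^2/2}-1}\,dy
\quad\text{in probability, where}\quad
c=\tfrac12\,\pi^{1/3}\zeta(3/2)^{2/3}.
\]
\end{cor}

\subsection{New results}
We prove a law of large numbers for all linear statistics of the multiplicities
in which a part of size $u$ has weight at most $u$ in absolute value
(Theorem~\ref{t:lln}). The transfer theorems follow at once. There are three
steps, one in place of each imported result.

\begin{enumerate}
\item A linear bijection turns a part $u$ into a diagram of area $u$, whose
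height at $x$ is at most $u/x$. So each height of the image is a multiple of
such a statistic (Lemma~\ref{l:linear}).
\item In the independent model, convexity bounds the exponential moments of all
these statistics by those of the size (Lemma~\ref{l:conc}).
\item We reserve a small fraction of the part sizes, and use them to make the
size exactly~$n$. This shows that the conditioning has subexponential cost
(Lemmas~\ref{l:change} and~\ref{l:hit}).
\end{enumerate}

The only asymptotic calculation in these steps is a Riemann sum of a monotone
function. The stability hypothesis of~\cite{DP} is needed only at the very end,
to evaluate a deterministic limit.

\subsection{Contents of the paper}
After two examples in Section~\ref{s:ex}, we fix notation in
Section~\ref{s:not} and state the theorems in Section~\ref{s:thm}.
Sections~\ref{s:diff} and~\ref{s:euler} give applications. The proof occupies
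Sections~\ref{s:prob} and~\ref{s:proof}, which can be read directly after
Section~\ref{s:thm}. Section~\ref{s:hist} discusses the sources of the ideas,
and Section~\ref{s:final} the scope of the results. References to~\cite{DP}
follow the arXiv version.

\section{Two motivating examples}\label{s:ex}

\subsection{Convex partitions}
Every convex partition is uniquely a sum of staircases $(k,k-1,\ldots,1)$. If
the $k$th staircase is used $m_k$ times, then
$\mu_i=\sum_{k\ge i}(k-i+1)\,m_k$. The rectangle with sides $i$ and $k-i+1$
fits inside this staircase, so the coefficient of $m_k$ in $i\mu_i$ is at
most its area~$\binom{k+1}{2}$. This inequality is all that we need for
concentration.

\subsection{Glaisher's bijection}\label{ss:glaisher}
This bijection sends distinct parts to odd parts by repeatedly cutting even
parts in half. The partitions $(2k-1,\ldots,3,1)$ and $(2k,\ldots,4,2)$ have
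asymptotically the same rescaled diagram. The first is fixed, while the image
of the second has no part larger than~$k$. Thus a linear bijection need not act
continuously on rescaled diagrams, which is why we work with multiplicities.

\section{Notations and basic results}\label{s:not}

\subsection{Integer partitions}
Let $U=\{u_1<u_2<\cdots\}$ be a set of positive integers, where $u_k$ is a
polynomial in $k$ of degree $r\ge1$ with leading coefficient $B>0$. Fix
$a\in\{2,3,\ldots,\infty\}$. Let $\PU$ be the set of partitions with parts
in~$U$, each used fewer than $a$ times. These are the \emph{unrestrictedly
smooth} ($a=\infty$) and \emph{restrictedly smooth} ($a<\infty$) classes
of~\cite{DP}. We write $m_k$ for the multiplicity of~$u_k$, and $\PP_n$ for the
uniform measure on partitions of $n$ in~$\PU$. As in~\cite{DP}, the size $n$
tends to infinity through multiples of $\gcd(U)$.

\subsection{Constants}
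For $z>0$ put
\[
g(z)=\log\sum_{0\le j<a}e^{-jz}=\log(1-e^{-az})-\log(1-e^{-z}).
\]
This function is positive, decreasing and convex. Expanding the logarithms
gives
\[
A:=\int_0^\infty g(y^r)\,dy=(1-a^{-1/r})\,\zeta(1+1/r)\,\Gamma(1+1/r).
\]
Define
\[
c=\Bigl(\frac{A}{rB^{1/r}}\Bigr)^{r/(r+1)},\qquad L=n^{1/(r+1)},\qquad
s=\frac{c}{L^r},\qquad y_k=\frac{(u_k/B)^{1/r}}{L}.
\]
Thus $c$ is the constant $d(r,B,a)$ of~\cite{DP}, and
\begin{equation}\label{e:const}
sn=cL,\qquad A\,(Bs)^{-1/r}=r\,sn,\qquad su_k=cBy_k^r .
\end{equation}
Finally, let
\[
\phi(y)=-g'(cBy^r)=\frac{\sum_{j<a}j\,e^{-jcBy^r}}{\sum_{j<a}e^{-jcBy^r}},
\]
which is $1/(e^{cBy^r}-1)$ when $a=\infty$. Integration by parts gives
\begin{equation}\label{e:area}
\int_0^\infty By^r\phi(y)\,dy=\frac1{cr}\int_0^\infty g(cBy^r)\,dy=1 .
\end{equation}

\subsection{Linear bijections}
Let $\lambda\mapsto\mu$ be a size-preserving bijection from $\PU$ onto a set of
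partitions~$\cB$, and let $v$ be an infinite real matrix. The map is an
\emph{\MP-bijection} with matrix $v$ if $\sum_kv(i,u_k)\,m_k(\lambda)$ is
always the $i$th part of~$\mu$. It is an \emph{\MM-bijection} if this sum is
always the multiplicity of $i$ in~$\mu$. We call both kinds \emph{linear}. For
$x>0$ put
\[
\begin{array}{lll}
F_\mu(x)=\mu_{\lceil x\rceil},&\quad f_k(x)=v(\lceil x\rceil,u_k)
  &\quad\text{in the \MP\ case},\\[3pt]
F_\mu(x)=\#\{i:\mu_i\ge x\},&\quad f_k(x)=\sum_{i\ge x}v(i,u_k)
  &\quad\text{in the \MM\ case}.
\end{array}
\]
So $F_\mu$ is the conjugate diagram function of $\mu$ in the first case, and
the diagram function in the second.

\begin{lemma}\label{l:linear}
We have $F_\mu=\sum_km_k(\lambda)f_k$, and $0\le xf_k(x)\le u_k$ for all $k$
and all $x>0$.
\end{lemma}

\begin{proof}
The identity restates linearity. Applied to the one-part partition
$(u_k)\in\PU$, it shows that $f_k=F_\pi$ for a partition $\pi$ of~$u_k$. Hence
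$f_k$ is nonnegative and nonincreasing, with integral~$u_k$, and
$xf_k(x)\le\int_0^xf_k\le u_k$.
\end{proof}

\subsection{Diagram functions and limit shapes}\label{ss:shape}
For a scaling $\beta=\beta(n)>0$, define the rescaled diagram and its
deterministic counterpart by
\[
\Fhat_\mu(t)=\frac\beta n\,F_\mu(\beta t),\qquad
\Fbar_n(t)=\frac\beta n\sum_{k\ge1}f_k(\beta t)\,\phi(y_k).
\]
If $\lambda$ has law $\PP_n$, then $\mu$ is a uniform partition of $n$
in~$\cB$. We call $F$ the \emph{limit curve} if $\Fhat_\mu(t)\to F(t)$ in
probability for every $t>0$. The convergence then holds jointly at any finite
set of points. A piecewise continuous limit curve of unit area is a \emph{limit
shape} of $\cB$ in the sense of~\cite{DP} (a \emph{conjugate limit shape} in
the \MP\ case). On the area, see~\S\ref{ss:area}.

\subsection{Stability}
For $t,y>0$ let $k=\lceil Ly\rceil$, so that $y_k\to y$ as $n\to\infty$, and
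put
\[
K_n(t,y)=\frac{\beta L}{n}\,f_k(\beta t)\,\phi(y_k).
\]
A linear bijection is \emph{stable with kernel} $K\ge0$ if for every $t>0$ at
least one of the following holds:
\begin{enumerate}
\item[(S1)] $K_n(t,y)\to K(t,y,\phi(y))$ for almost every $y>0$;
\item[(S2)] $\int_0^YK_n(t,y)\,dy\to\int_0^YK(t,y,\phi(y))\,dy$ for every $Y>0$.
\end{enumerate}
We do not require $K$ to be bounded or continuous, or the convergence to be
uniform.

\begin{remark}\label{r:stable}
In~\cite[\S3.7]{DP} the scaling is $\beta=L$, and the condition is
\[
f_k(Lt)\,\phi(y_k)\sim L^{r-1}K(t,y_k,\phi(y_k))
\]
for $k$ of order $L$, with $K$ piecewise continuous. This gives~(S1). We have
corrected three slips in the printed formulas. They have $\phi(u_k)$ for
$\phi(y_k)$; they have $L$ for $L^{r-1}$, which is right only for $r=2$; and in
the \MM\ case they sum over the column index instead of the row index. The
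corrected form is the one needed in Lemma~5.3 and~\S11.3 of~\cite{DP}.
Condition~(S2) covers the averaged kernels of~\cite[\S6]{DP}.

Nothing depends on this reading. What \cite[\S11.3]{DP} takes from stability is
the convergence of $\Fbar_n(t)$, and Theorem~\ref{t:general} shows that this
alone is necessary and sufficient.
\end{remark}

\section{Transfer theorems}\label{s:thm}

The first statement, with $\beta=n^{1/(r+1)}$, is \cite[Th.~4.1]{DP} when
$a=\infty$ and \cite[Th.~4.2]{DP} when $a<\infty$.

\begin{theorem}[First and second transfer theorems]\label{t:transfer}
Let $\PU\to\cB$ be an \MM-bijection or an \MP-bijection which is stable with
kernel $K$ under the scaling~$\beta$. Let $\mu$ be a uniform partition of $n$
in~$\cB$. Then for every $t>0$,
\[
\Fhat_\mu(t)\ \longrightarrow\ \int_0^\infty K\bigl(t,y,\phi(y)\bigr)\,dy
\qquad\text{in probability.}
\]
\end{theorem}

We deduce it from two results which do not mention stability.

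\begin{theorem}[Linear statistics]\label{t:lln}
For every $\eps\in(0,1]$ there is $n_0=n_0(\eps,U,a)$ such that for $n\ge n_0$
and all real weights with $|w_k|\le u_k$,
\[
\PP_n\Bigl(\,\Bigl|\sum_kw_k\bigl(m_k-\phi(y_k)\bigr)\Bigr|\ge\eps n\Bigr)
\le e^{-\eps^2cL/13}.
\]
\end{theorem}

\begin{theorem}[Transfer without stability]\label{t:general}
With the same $\eps$ and $n_0$, for $n\ge n_0$, every linear bijection, and all
$\beta,t>0$,
\[
\PP_n\Bigl(\bigl|\Fhat_\mu(t)-\Fbar_n(t)\bigr|\ge\eps/t\Bigr)
\le e^{-\eps^2cL/13}.
\]
In particular, $F$ is the limit curve if and only if $\Fbar_n\to F$ pointwise.
\end{theorem}

The limit shape of $\PU$ itself is a special case. The identity map is an
\MM-bijection with $f_k(x)=\one(x\le u_k)$. For $\beta=L^r$ it satisfies~(S1)
with $K=\one(By^r\ge t)\,\phi(y)$. Together with~\eqref{e:area}, this gives the
following.

\begin{cor}[{cf.~\cite{Yak}, \cite[Th.~3.5, 3.6]{DP}}]\label{c:U}
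Under the scaling $n^{r/(r+1)}$, the class $\PU$ has limit shape
$\Phi(t)=\int_{(t/B)^{1/r}}^\infty\phi(y)\,dy$.
\end{cor}

\section{Partitions with nonnegative $r$th differences}\label{s:diff}

Let $r\ge2$. Let $\mathcal C^r$ consist of the partitions $\mu$, padded with
zeros, for which $\sum_{j=0}^r(-1)^j\binom rj\mu_{k+j}\ge0$ for all $k\ge1$.

\begin{theorem}[{\cite[Th.~5.1]{DP}}]
Under the scaling $n^{1/(r+1)}$, the class $\mathcal C^r$ has conjugate limit
shape
\[
\int_t^\infty\frac{(y-t)^{r-1}}{(r-1)!}\,\frac{dy}{e^{cy^r/r!}-1},
\]
where $c$ is the constant for $B=1/r!$ and $a=\infty$.
\end{theorem}

\begin{proof}
We use the bijection of~\cite{CCH}. Call the above differences $m_k$. Taking
tail sums $r$ times recovers $\mu$:
\[
\mu_i=\sum_{k\ge i}\binom{k-i+r-1}{r-1}m_k,\qquad
|\mu|=\sum_{k\ge1}\binom{k+r-1}{r}m_k .
\]
This is an \MP-bijection $\PU\to\mathcal C^r$ with $u_k=\binom{k+r-1}{r}$. For
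$k=\lceil Ly\rceil$ we have $L^{1-r}f_k(Lt)\to(y-t)_+^{r-1}/(r-1)!$, where
$x_+=\max(x,0)$. So (S1) holds and Theorem~\ref{t:transfer} applies. The area
is~$1$ by~\eqref{e:area}.
\end{proof}

The case $r=2$ is Corollary~\ref{c:convex}.

\section{Euler's theorem and generalizations}\label{s:euler}

Fix an integer $b\ge2$, and let $u_k=k^r$ and $a=b^r$. Write $k=b^ji$ with
$b\nmid i$, and replace each part $k^r$ by $b^{jr}$ copies of~$i^r$. By
uniqueness of expansions in base $b^r$, this is an \MM-bijection from $\PU$
onto the class $\cB$ of all partitions into parts $i^r$ with $b\nmid i$. It is
called Stanton's bijection in~\cite{DP}.

\begin{theorem}[{cf.~\cite[\S6.5]{DP}}]
Let $\Phi$ be the limit shape of~$\PU$. Under the scaling $n^{r/(r+1)}$, the
class $\cB$ has limit shape
\[
(b-1)\sum_{j\ge0}b^{\,jr-j-1}\,\Phi(b^{jr}t).
\]
\end{theorem}

\begin{proof}
Here $y_k=k/L$ and $K_n(t,y)=b^{jr}\,\one(y_k\ge b^jt^{1/r})\,\phi(y_k)$. The
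indices $k$ with a given $j$ form a periodic set of density $(b-1)b^{-j-1}$,
and only finitely many $j$ contribute for $y\le Y$. Taking a Riemann sum for
each~$j$, we get (S2) with
\[
K=(b-1)\sum_{j\ge0}b^{\,jr-j-1}\,\one(y\ge b^jt^{1/r})\,\phi(y).
\]
Now apply Theorem~\ref{t:transfer}. The area is $(b-1)\sum_jb^{-j-1}=1$.
\end{proof}

For $r=1$ and $b=2$ this is Glaisher's bijection. Then $c=\pi/\sqrt{12}$ and
$\Phi(t)=\frac1c\log(1+e^{-ct})$. The series sums to
$-\frac1{2c}\log(1-e^{-ct})$, the limit shape of partitions into odd parts.

\section{Probabilistic setting}\label{s:prob}

\subsection{The independent model}
Let $Z_1,Z_2,\ldots$ be independent, with
\[
\PP(Z_k=j)=\exp\bigl(-jsu_k-g(su_k)\bigr),\qquad0\le j<a .
\]
Then $\E Z_k=-g'(su_k)=\phi(y_k)$. For $R\subseteq\N=\{1,2,\ldots\}$ and $x>0$
put
\[
N_R=\sum_{k\in R}u_kZ_k,\qquad G_R(x)=\sum_{k\in R}g(xsu_k).
\]
We omit the subscript when $R=\N$. Each possible value of $(Z_k)_{k\in R}$ with
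$N_R=d$ has the same probability, namely
\begin{equation}\label{e:weight}
\exp\bigl(-sd-G_R(1)\bigr).
\end{equation}
In particular, the law of $(Z_k)$ given $N=n$ is the law of $(m_k)$
under~$\PP_n$.

\begin{lemma}\label{l:mean}
Fix $x>0$ and a set $R$ of natural density $\rho>0$. As $n\to\infty$,
\[
\frac{G_R(x)}{sn}\to\rho\,r\,x^{-1/r}
\qquad\text{and}\qquad\frac{\E N_R}{n}\to\rho .
\]
\end{lemma}

\begin{proof}
The function $g(y^r)$ is decreasing with integral $A$, so
$\sum_{j\ge1}g(\gamma sj^r)\sim A(\gamma s)^{-1/r}$ for each fixed $\gamma>0$.
If $k$ is the $j$th element of $R$, then $u_k\sim B(j/\rho)^r$. Compare
$G_R(x)$ termwise with these sums, for $\gamma$ slightly above and slightly
below $xB/\rho^r$. The comparison fails only for a fixed finite set of terms,
each of which is $O(\log n)$. By~\eqref{e:const}, this gives the first limit.

For $0<\delta<1$, convexity of $g$ gives
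\begin{equation}\label{e:convex}
\frac{g(z)-g(z+\delta z)}{\delta}\le-zg'(z)\le\frac{g(z-\delta z)-g(z)}{\delta}.
\end{equation}
Sum over $z=su_k$ with $k\in R$, so that the middle term becomes $s\,\E N_R$.
Divide by $sn$, let $n\to\infty$, and then let $\delta\to0$. By the first
limit, both bounds tend to~$\rho$.
\end{proof}

\subsection{Concentration}

\begin{lemma}\label{l:conc}
Fix $\eps\in(0,1]$. For all large $n$, and simultaneously for all weights with
$|w_k|\le u_k$, the sum $X=\sum_kw_k(Z_k-\E Z_k)$ satisfies
\[
\PP(|X|\ge\eps n)\le2e^{-\eps^2sn/12}.
\]
\end{lemma}

\begin{proof}
Put $\delta=\eps/6$. The function $\psi_k(h)=\log\E\,e^{h(Z_k-\E Z_k)}$ is
finite and convex for $|h|<su_k$, and nonnegative by Jensen's inequality. On an
interval, it is therefore at most the sum of its values at the endpoints:
\[
\psi_k(\delta sw_k)\le\psi_k(\delta su_k)+\psi_k(-\delta su_k)
=g\bigl((1-\delta)su_k\bigr)+g\bigl((1+\delta)su_k\bigr)-2g(su_k).
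\]
By independence and Fatou's lemma,
\[
\log\E\,e^{\delta sX}\le G(1-\delta)+G(1+\delta)-2G(1).
\]
The right side does not involve the weights. By Lemma~\ref{l:mean}, its ratio
to $sn$ tends to
\[
r\bigl((1-\delta)^{-1/r}+(1+\delta)^{-1/r}-2\bigr)
\le\frac1{1-\delta}+\frac1{1+\delta}-2<3\delta^2,
\]
where we used $r(x^{1/r}-1)\le x-1$. For large $n$, Markov's inequality now
gives
\[
\PP(X\ge\eps n)\le e^{(3\delta^2-\delta\eps)sn}=e^{-\eps^2sn/12}.
\]
The same bound applies to $-X$.
\end{proof}

\subsection{Reaching the exact size}
In this subsection we assume $\gcd(U)=1$. A \emph{subset sum} of a set of
indices $I$ is a number $\sum_{k\in S}u_k$ with $S\subseteq I$ finite, possibly
empty. The next lemma is classical in substance, see~\S\ref{ss:complete}.

\begin{lemma}\label{l:change}
For every integer $M>2^r$ there is a set $R\subset\N$ of density $1/M$ such
that all sufficiently large integers are subset sums of~$R$.
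\end{lemma}

\begin{proof}
Call the sets $\{jM+1,\ldots,jM+2^r\}$, $j\ge0$, \emph{blocks}. They are
disjoint and contain no multiple of~$M$. The set $R$ will consist of the
multiples of $M$ and finitely many blocks. Let $T$ be the shift,
$(Tu)_k=u_{k+1}$.

\emph{Progressions.} Each factor of
$\prod_{i=0}^{r-1}(T^{2^i}-1)=\sum_{h=0}^{2^r-1}\pm T^h$ lowers the degree of a
polynomial by one and keeps its leading coefficient positive. So the product
sends $u$ to a constant positive integer~$q$. Separating the two signs, we see
that every block has two subset sums which differ by~$q$. Hence the subset sums
of a union of $J$ blocks contain a progression $p,p+q,\ldots,p+Jq$.

\emph{Residues.} The recurrence $(T-1)^{r+1}u=0$ can be run over $\Z$ in both
directions, so a common divisor of $r+1$ consecutive terms divides all terms.
As $2^r\ge r+1$, the terms of each block have $\gcd$ equal to~$1$. Take the
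blocks one at a time, and record the residues modulo $q$ of the subset sums. If
a block adds no new residue, then the recorded set is invariant under adding
each term of that block, so it is all of $\Z/q\Z$. Thus the first $q$ blocks
give every residue. If $H$ is the sum of all their terms, then together with
the next $J$ blocks they give every integer in $[p+H,\,p+Jq]$. This interval is
as long as we wish.

\emph{Greedy step.} Choose $j_0$ so that $u_{M(j+1)}\le2u_{Mj}$ for $j\ge j_0$,
and put $W=u_{Mj_0}$. From a given nonnegative integer, keep subtracting the
largest possible $u_{Mj}$ until the remainder is below~$W$. Each step has
$j\ge j_0$ and leaves less than $u_{M(j+1)}-u_{Mj}\le u_{Mj}$, so no $j$ is
used twice. Hence every nonnegative integer is a subset sum of $M\N$ plus an
integer in $[0,W)$. It remains to adjoin to $M\N$ finitely many blocks whose
subset sums contain $W$ consecutive integers.
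\end{proof}

\begin{lemma}\label{l:hit}
We have $\PP(N=n)=e^{-o(sn)}$.
\end{lemma}

\begin{proof}
Fix $M>2^r$ and take $R$ from Lemma~\ref{l:change}. The deficit
$D=n-N_{\N\setminus R}$ has mean $(1+o(1))\,n/M$ by Lemma~\ref{l:mean}. Apply
Lemma~\ref{l:conc} with $w_k=u_k\one(k\notin R)$ and $\eps=1/(3M)$. For large
$n$, it shows that $n/(2M)\le D\le2n/M$ with probability at least~$1/2$.

For large $n$, every integer $d$ in this range is a subset sum of~$R$.
By~\eqref{e:weight} and Lemma~\ref{l:mean},
\[
\PP(N_R=d)\ge\exp\bigl(-2sn/M-G_R(1)\bigr)\ge e^{-(r+3)sn/M}.
\]
Since $N_R$ and $D$ are independent,
$\PP(N=n)=\PP(N_R=D)\ge\frac12e^{-(r+3)sn/M}$ for large~$n$. Finally, $M$ is
arbitrary.
\end{proof}

\section{Proofs of transfer theorems}\label{s:proof}

\subsection{Proof of Theorem~\ref{t:lln}}
Dividing $n$ and all $u_k$ and $w_k$ by $\gcd(U)$ multiplies $s$ by $\gcd(U)$.
This leaves $sn=cL$ and $\phi(y_k)=-g'(su_k)$ unchanged, so we may assume
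$\gcd(U)=1$. By Lemma~\ref{l:hit}, the measure $\PP_n$ is defined for
large~$n$. By Lemmas~\ref{l:conc} and~\ref{l:hit}, the probability in the
theorem is
\begin{equation}\label{e:cond}
\PP\bigl(|X|\ge\eps n\mid N=n\bigr)\le\frac{\PP(|X|\ge\eps n)}{\PP(N=n)}
\le2e^{-\eps^2sn/12+o(sn)}\le e^{-\eps^2sn/13}
\end{equation}
for large $n$, uniformly in the weights.\qed

\subsection{Proof of Theorem~\ref{t:general}}
Put $w_k=\beta t\,f_k(\beta t)$. By Lemma~\ref{l:linear}, we have
$0\le w_k\le u_k$ and
\[
\Fhat_\mu(t)-\Fbar_n(t)=\frac1{tn}\sum_kw_k\bigl(m_k-\phi(y_k)\bigr).
\]
Now apply Theorem~\ref{t:lln}.\qed

\subsection{Proof of Theorem~\ref{t:transfer}}
Fix $t>0$. By definition, $\Fbar_n(t)=\int_0^\infty K_n(t,y)\,dy$. Choose
$B_0>0$ with $u_k\ge B_0k^r$ for all~$k$. For $k=\lceil Ly\rceil$,
Lemma~\ref{l:linear} and the case $\delta=1/2$ of~\eqref{e:convex} give
\[
0\le K_n(t,y)\le\frac{su_k\,\phi(y_k)}{ct}\le\frac{2}{ct}\,g(su_k/2)
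\le\frac2{ct}\,g(cB_0y^r/2).
\]
The last function is integrable on $(0,\infty)$ and does not depend on~$n$. So
(S1) implies~(S2) by dominated convergence. Moreover,
$\int_Y^\infty K_n(t,y)\,dy\to0$ as $Y\to\infty$, uniformly in~$n$. Hence (S2)
implies $\Fbar_n(t)\to\int_0^\infty K(t,y,\phi(y))\,dy$, and
Theorem~\ref{t:general} completes the proof.\qed

\section{Equivalence of ensembles}\label{s:hist}

\subsection{}
The independent model is Fristedt's~\cite{Fri}. The first inequality
in~\eqref{e:cond} is the standard device of overpowering the conditioning,
see~\cite[\S10]{AT}, and it is also used in~\cite{DP}. Lemma~\ref{l:conc} is an
instance of Chernoff's method, and differentiating an asymptotic formula by
convexity, as in Lemma~\ref{l:mean}, is standard. Our contribution is the
reduction to weights $|w_k|\le u_k$, together with the short treatment of the
numerator and the denominator in~\eqref{e:cond}.

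\subsection{}
The denominator is usually estimated by a local limit theorem, as
in~\cite{Bog,Yak}, or by asymptotic enumeration, as in~\cite{RS}. The bound
quoted in~\cite{DP} comes from~\cite{Yak}, where a Cauchy integral is split
into four ranges. Yakubovich points out there that the local limit theorem is
much more than a limit shape requires.

The closest earlier work in aim is Petrov's~\cite{Pet}, which obtains limit
shapes for multiplicative measures without complex analysis or Tauberian
theorems. The closest relative of Lemma~\ref{l:hit} is the area transformation
of~\cite{DVZ}, which also enlarges a partition that is slightly too small. A
version for bounded multiplicities appears in~\cite[\S10.4]{DP}, where it
serves a large deviation principle. By reserving the correcting part sizes in
advance, we make them independent of the deficit. There are then no preimages
to count and no clashes with parts already used.

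\subsection{}\label{ss:complete}
That all large integers are sums of distinct values of a polynomial, when these
values have no common divisor, is due to Sprague~\cite{Spr} for powers and to
Roth and Szekeres~\cite{RS} in general. Graham~\cite{Gra} gave an elementary
proof. Lemma~\ref{l:change} adapts the elementary method of that subject, which
combines iterated differences, complete residue systems and a doubling
condition. The pattern of signs is Prouhet's.

\section{Final remarks and open problems}\label{s:final}

\subsection{}\label{ss:area}
The curve in Theorem~\ref{t:transfer} is nonincreasing. Its area is at most~$1$
by Fatou's lemma, since $\int_0^\infty\Fbar_n=\E N/n\to1$. The wording
of~\cite{DP} takes the area to be exactly~$1$. This holds in the applications
above, but it must be checked from~$K$, because stability does not imply it.

Indeed, let $u_k=k(k+1)$ and $a=2$. Let the column $v(\cdot,u_k)$ be the
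staircase $(k,\ldots,1)$ with $\binom{k+1}2$ extra squares in its first row.
The second differences of $\mu$ determine $m_2,m_3,\ldots$, and the size then
determines~$m_1$. So this is an \MP-bijection onto its image. For $\beta=L$ it
satisfies (S1) with the bounded continuous kernel $(y-t)_+\,\phi(y)$.
By~\eqref{e:area} the limit curve has area~$1/2$. The other half escapes along
the first row, much as in~\cite[Remark~3.4]{DP}.

\subsection{}
DeSalvo and Pak ask about partitions whose multiplicities lie in a prescribed
set \cite[\S13.1]{DP}. Let $S$ be any set of nonnegative integers containing
$0$ and~$1$. Replace the range $0\le j<a$ by $j\in S$ throughout, and define
$A$ by its integral. The new function $g$ is still positive, decreasing, convex
and at most $-\log(1-e^{-z})$. The proofs use nothing else about~$g$, and
Lemmas~\ref{l:linear} and~\ref{l:hit} need only the multiplicities $0$ and~$1$.
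So all results of Section~\ref{s:thm} hold for these classes.

\subsection{}
For $a=\infty$ the proof is shorter still, because Lemma~\ref{l:change} can be
omitted. Let $R$ consist of $M\N$ and finitely many indices whose parts have no
common divisor. Every large integer is a nonnegative integer combination of
these parts, which suffices for Lemma~\ref{l:hit}. In this case the results
hold for every increasing integer sequence $u_k\sim Bk^r$, with real $r\ge1$.
It would be interesting to characterize the sequences of this growth for which
Theorem~\ref{t:lln} holds with $a=2$.

\subsection{}
The third transfer theorem in~\cite{DP} is quoted from~\cite{Pak}. It concerns
geometric bijections, which need not be linear, and neither it nor its
applications are treated here.

\end{document}
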